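\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\process}{\mathcal{P}}
\newcommand{\scaled}{\mathcal{Y}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{im}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\bfseries}}
\makeatother

\title[Non-Interval Summands in Random Bifiltrations]{A Uniform Proof that Random Bifiltrations Have Non-Interval Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

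\begin{document}

\begin{abstract}
  Alonso, Kerber and Skraba proved that the homology of the usual bifiltrations
  of a large Poisson sample is unlikely to be a direct sum of intervals. Their
  proof uses point configurations tailored to the individual bifiltrations. We
  give a simpler proof that treats all of them at once. On suitable clusters of
  points, the bifiltrations look alike up to a constant factor in scale, and two
  elementary patterns, one for degree zero and one for positive degrees, force a
  non-interval summand in spite of that factor. The argument also covers the
  multicover bifiltration in every degree below the ambient dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Motivation.}
A two-parameter persistence module that splits into intervals can be read much
like a barcode. Alonso, Kerber and Skraba~\cite{aks} showed that one should not
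count on this for random data. Take a Poisson sample in $\R^d$ of expected size
$n$, and a degree $k\leq d-1$. With probability tending to one, the $k$th homology
fails to split into intervals for the degree bifiltration, and for the sublevel
bifiltrations of random values, of a density estimate, and of a fixed Morse
function. Each of these comes in an offset, a \v{C}ech and a Rips version. For
$k=0$, they obtain the same conclusion for the multicover bifiltration.

The statement hardly depends on the bifiltration, but the proof does. It uses
five point configurations, most of them tuned to the exact radii at which
simplices appear, and it determines a piece of the persistence module for each.
Some cases, among them Rips complexes in degrees $k\geq2$, are left to analogy.
Is there one argument that does not need to know which bifiltration it is given?

\subparagraph{Contribution.}
We give such an argument and use it to prove the whole result
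(Theorem~\ref{thm:main}). The idea is to give up a constant factor in scale.

First, take any finite set, cut it into horizontal layers, and replace each point
by a tight cluster, with many more points in lower layers than in higher ones. A
threshold on degree or on covering depth then selects the lower layers, roughly
as a threshold on height would. Lemma~\ref{lem:sandwich} turns this into two crude
properties that all the bifiltrations share: small simplices on the selected
layers are present, and nothing is present far from these layers.

Second, the two properties suffice to force a non-interval. For $k\geq1$, we use
a sphere together with a slit translate of it, and compare two winding numbers.
For $k=0$, we use three points and a chain. In neither case do we determine a
complex, compute its homology, or decompose a module. Stability under
perturbation is part of Lemma~\ref{lem:sandwich} and needs no separate check. The
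nerve theorem, the Krull-Remak-Schmidt theorem, circumradius formulas, cone
orderings and reach, all of which appear in~\cite{aks}, are not needed. We rely
only on the definition of a Poisson process and on basic singular homology.

At no extra cost, the proof covers the multicover bifiltration for all
$k\leq d-1$, and non-constant $C^1$ functions in place of Morse functions. On the
other hand, our patterns are very large. They give the asymptotic theorem, but do
not replace the small examples of~\cite{aks} at practical sample sizes.

\subparagraph{Related work.}
The closest work, and the only earlier proof we know of, is~\cite{aks}. We keep
its overall plan, which is to find an isolated copy of a fixed configuration and
to inspect four grades. Our four grades are arranged as theirs are, and our
pattern for $k=0$ adapts their four-point example, with a chain in place of the
fourth point. We also take from them the ideas of aligning a configuration with a
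gradient, and of steering a density estimate by sample points at about one
bandwidth's distance. Looking for isolated configurations is an older method in
random topology; see Kahle~\cite{kahle}.

Comparisons of density-sensitive bifiltrations up to a factor in scale were given
by Blumberg and Lesnick~\cite{bl} and by Blaser, Brun, Gardaa and
Salbu~\cite{core}. Lemma~\ref{lem:sandwich} uses triangle inequalities of the same
kind. The affine map from a Rips complex to the ambient space is the shadow
projection studied by Chambers, de Silva, Erickson and Ghrist~\cite{shadow}. Our
algebraic test is the classical fact that coordinate subspaces obey the
distributive law. What is new here is the reduction by layered clusters, together
with patterns that tolerate the resulting loss in scale.

In neighboring directions, Buchet and Escolar~\cite{be} realize indecomposables of
arbitrarily large dimension, and Alonso and Kerber~\cite{ak} show that many of the
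summands in degree zero are nevertheless intervals.

\section{Prescribed clusters in Poisson processes}

Write $B_r(x)$ for the closed ball of radius $r$ about $x$. Throughout,
$f\colon\R^d\to[0,\infty)$ is integrable and satisfies $0<f_-\leq f\leq f_+$ on
some open ball $\Omega$, for constants $f_-$ and $f_+$. Examples are the uniform
density on the unit cube and every continuous probability density. Let
$\process_n$ be the Poisson process of intensity $nf$. Thus the number of points
in a measurable set $E$ is Poisson with mean $n\int_Ef$, and the restrictions to
disjoint sets are independent~\cite{lp}.

It is convenient to work with $\scaled_n\coloneqq n^{1/d}\process_n$, whose
intensity lies between $f_-$ and $f_+$ on $n^{1/d}\Omega$. The following is the
usual packing argument, as in~\cite[Theorem~2.1]{aks}.

\begin{lemma}\label{lem:poisson}
  Fix $\eps>0$ and positive integers $m_1,\dots,m_N$. For large $n$, let
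  $Q_n\subset B_{D_n}(0)$, with $D_n=o(n^{1/d})$, be a measurable set containing
  disjoint balls $E_1,\dots,E_N$ of radius $\eps$, which may depend on $n$. There
  is a constant $c>0$ such that, for large $n$, the following holds with
  probability at least
  \[
    1-\exp\bigl(-c\,n\,D_n^{-d}\,e^{-f_+\Vol(Q_n)}\bigr).
  \]
  For some $z$ with $B_{D_n}(z)\subset n^{1/d}\Omega$, the set $\scaled_n-z$ has
  exactly $m_i$ points in each $E_i$ and no other point in $Q_n$. If the points
  carry independent uniform labels in $[0,1]$, we may also require that all labels
  in $E_i$ are smaller than all labels in $E_{i+1}$, for each $i<N$.
\end{lemma}

\begin{proof}
  Let $\mu$ be the intensity measure of $\scaled_n$. A given $z$ with
  $B_{D_n}(z)\subset n^{1/d}\Omega$ succeeds with probability
  \[
    e^{-\mu(z+Q_n)}\prod_{i=1}^N\frac{\mu(z+E_i)^{m_i}}{m_i!}
    \geq c_1e^{-f_+\Vol(Q_n)},
  \]
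  for a constant $c_1>0$. The condition on labels multiplies this by at least
  $1/(m_1+\dots+m_N)!$. The ball $n^{1/d}\Omega$ contains at least $c_2nD_n^{-d}$
  disjoint balls of radius $D_n$, for a constant $c_2>0$, and their centers
  succeed independently. Now use $1-t\leq e^{-t}$.
\end{proof}

\section{Decompositions and the distributive law}

\subparagraph{Modules.}
Fix a field $K$. A \emph{persistence module} $M$ is a functor from a poset to
finite-dimensional $K$-vector spaces. We denote its spaces by $M_p$ and its
structure maps by $M_{p\to q}$. It is \emph{thin} if all its spaces have dimension
at most one. Following~\cite{aks}, we call it \emph{interval decomposable} if it
is a direct sum of thin modules. Interval modules in the usual sense are thin, so
our negative results apply to that notion too.

\subparagraph{Obstructions.}
An \emph{obstruction} in $M$ consists of a grade $p$ and three subspaces
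$U,V,W\subset M_p$, each the image or the kernel of a structure map, such that
\begin{equation}\label{eq:obstruction}
  U\cap(V+W)\not\subset(U\cap V)+W.
\end{equation}

\begin{lemma}\label{lem:criterion}
  If the restriction of $M$ to some subposet has a direct summand with an
  obstruction, then $M$ is not interval decomposable.
\end{lemma}

\begin{proof}
  Images, kernels, and their sums and intersections are computed summand by
  summand, so $M$ itself has an obstruction. Suppose that $M$ is a direct sum of
  thin modules. Form a basis of $M_p$ by taking one vector from each summand that
  is non-zero at $p$. Each of $U,V,W$ is spanned by a subset of this basis. Sums
  and intersections then correspond to unions and intersections of subsets, which
  rules out~\eqref{eq:obstruction}.
\end{proof}

\section{Non-interval summands with high probability}

Let $X\subset\R^d$ be finite and $r\geq0$. The \emph{offset} of $X$ at scale $r$
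is the union of the balls $B_r(x)$, $x\in X$. The \emph{\v{C}ech complex} consists
of the subsets of $X$ whose balls have a common point, and the \emph{Rips complex}
of the subsets of diameter at most $2r$. We identify complexes with their
geometric realizations. The bifiltrations $F=(F_{r,s})$ of interest are these.
\begin{itemize}
  \item The \emph{sublevel bifiltrations} of $\gamma\colon X\to\R$ apply one of
    the three constructions, at scale $r$, to the points with $\gamma(x)\leq s$.
  \item The \emph{degree bifiltrations} apply one of them to the points of degree
    at least $s$. The \emph{degree} of $x$ at scale $r$ is the number of other
    points of $X$ in $B_{2r}(x)$.
  \item The \emph{multicover bifiltration} consists of the points of $\R^d$ that
    lie in at least $s$ of the balls $B_r(x)$.
\end{itemize}
In the last two cases the parameter $s$ carries the reversed order. Homology has
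coefficients in $K$.

\begin{theorem}\label{thm:main}
  Let $d\geq2$ and $0\leq k\leq d-1$. Let $F$ be one of the following
  bifiltrations of $\process_n$, in its offset, \v{C}ech or Rips version where
  there is a choice:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item the degree or the multicover bifiltration;
    \item the sublevel bifiltration of independent uniform values in $[0,1]$;
    \item the sublevel bifiltration of a fixed $C^1$ function
      $\varphi\colon\R^d\to\R$ that is not constant on $\Omega$, for instance a
      Morse function;
    \item the sublevel bifiltration of $\hat\gamma$ or of $-\hat\gamma$, where
      $\hat\gamma(x)=\abs{\process_n\cap B_{h_n}(x)}/\abs{\process_n}$ and
      $h_n=(\log n/n)^{1/d}$.
  \end{enumerate}
  For large $n$, the probability that $H_k(F)$ is interval decomposable is at most
  $e^{-cn}$ in cases \textup{(i)--(iii)}, for a constant $c>0$, and at most
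  $\exp(-n^{1-o(1)})$ in case \textup{(iv)}.
\end{theorem}

This contains Theorems~4.1, 4.4, 4.6 and~4.10 of~\cite{aks}, as well as the Rips,
degree-zero and multicover versions in Sections~4.2 and~4.3 there. The proof
follows three deterministic lemmas.

\subsection{Layered clusters}

Call the first coordinate $x_1$ of $x\in\R^d$ its \emph{height}. A \emph{pattern}
is a finite set $S\subset\R^d$ together with \emph{cuts} $t_1<\dots<t_J$, none of
which is the height of a point of $S$. The \emph{layer} $\ell(x)$ of $x\in S$ is
the number of cuts below its height. We require that all layers $0,\dots,J$ occur,
and write $S_j$ for the set of points of layer at most $j$.

For each pattern, fix $\eps\in(0,\frac12]$ so that distinct points of $S$ are more
than $2\eps$ apart and their heights differ from all cuts by at least $3\eps$. Put
$m=\abs{S}$. A \emph{copy} of the pattern is a union $X$ of \emph{clusters}, one
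for each $x\in S$, where the cluster of $x$ consists of
\[
  m^{J-\ell(x)}\text{ arbitrary points of }B_\eps(x).
\]
These points inherit the layer of $x$, and we choose one of them, $\bar x$, as a
representative. A function $\gamma$ on $X$ is \emph{layered} if
$\gamma(u)<\gamma(v)$ whenever $u$ has a lower layer than $v$.

All spaces of a bifiltration of $X$ lie in one convex set $Z\supset X$. For
offsets and multicovers, $Z=\R^d$. For \v{C}ech and Rips complexes, $Z$ is the
realization of the full abstract simplex on $X$. Let $\lambda\colon Z\to\R^d$ be
the identity in the first case, and in the second case the affine map that sends
each vertex to its position in $\R^d$.

\begin{lemma}\label{lem:sandwich}
  Let $X$ be a copy of a pattern $S$. Let $F$ be a degree or multicover
  bifiltration of $X$, or a sublevel bifiltration of a layered function $\gamma$.
  There are levels $s_0,\dots,s_J$, strictly increasing in the order of the second
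  parameter, such that the spaces $G_{\rho,j}\coloneqq F_{2\rho,s_j}$ have the
  following properties for all $\rho\geq1$.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item If $\sigma\subset S_j$ has diameter at most $\rho$, then $G_{\rho,j}$
      contains the convex hull in $Z$ of $\{\bar x: x\in\sigma\}$.
    \item Every point of $\lambda(G_{\rho,j})$ is at distance less than $10\rho$
      from $S_j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $r=2\rho$, and let $X_j$ be the set of points of $X$ of layer at most $j$.
  In the degree, multicover and sublevel cases take, respectively,
  \[
    s_j=m^{J-j}-1,\qquad s_j=m^{J-j},\qquad s_j=\max\gamma(X_j).
  \]
  In the last case, the sublevel set at $s_j$ is exactly $X_j$.

  (a) Let $\sigma$ be non-empty, and let $Y\subset X_j$ be the union of its
  clusters. It has at least $m^{J-j}$ points and diameter at most
  $\rho+2\eps\leq r$. Hence its points have degree at least $m^{J-j}-1$, it spans
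  a \v{C}ech and a Rips simplex, and its Euclidean convex hull lies in $B_r(y)$
  for every $y\in Y$. This gives (a) in every case.

  (b) Fewer than $m$ clusters lie outside $X_j$, each with at most $m^{J-j-1}$
  points. So any $m^{J-j}$ points of $X$ include one of $X_j$. Thus the multicover
  at $(r,s_j)$ lies within distance $r$ of $X_j$, and every point of degree at
  least $m^{J-j}-1$ lies within $2r$ of $X_j$. Moreover, $\lambda$ maps the
  offset, \v{C}ech complex or Rips complex of any subset of $X$ to within $2r$ of
  that subset. In every case, the distance to $S_j$ is at most $4r+\eps<10\rho$.
\end{proof}

We regard $G$ as a bifiltration over $[1,2000]\times\{0,\dots,J\}$. The next two
lemmas use only properties (a) and (b) of $G$. Their patterns are sketched in
Figure~\ref{fig:patterns}.

\begin{figure}
  \centering
  \begin{tikzpicture}
    \draw[thick] (-1.5,-1.5) rectangle (1.5,1.5);
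    \draw[thick,dashed] (0.15,0.9)--(1.65,0.9)--(1.65,-2.1)--(0.15,-2.1);
    \draw[thick,dashed] (-0.15,0.9)--(-1.65,0.9)--(-1.65,-2.1)--(-0.15,-2.1);
    \draw[dotted,thick] (0,0)--(0,1.2);
    \fill (0,0) circle (1.5pt) node[right] {$0$};
    \fill (0,1.2) circle (1.5pt) node[right] {$q$};
    \node[right] at (1.5,1.4) {$T$};
    \node[right] at (1.65,-1.9) {$g(T)$};
    \begin{scope}[xshift=4.5cm,yshift=-0.5cm]
      \foreach \i in {0,...,10} {\fill ({0.4*\i},0.4) circle (1pt);}
      \fill (0,0) circle (2pt) node[below] {$A$};
      \fill (4,0.2) circle (2pt) node[below] {$C$};
      \fill (5.2,0) circle (2pt) node[below] {$B$};
      \draw[dotted,thick] (1.8,-1)--(1.8,1.4) node[above] {$\Pi$};
      \draw[dotted,thick] (4.6,-1)--(4.6,1.4) node[above] {$\Pi'$};
    \end{scope}
  \end{tikzpicture}
  \caption{The patterns for $k\geq1$ (left) and $k=0$ (right), not to scale.
    Height is drawn vertically.}\label{fig:patterns}
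\end{figure}

\subsection{Positive-dimensional homology and winding numbers}

\begin{lemma}\label{lem:sphere}
  For $1\leq k\leq d-1$, there is a pattern such that $M=H_k(G)$ has an
  obstruction for every $G$ as in Lemma~\ref{lem:sandwich}.
\end{lemma}

\begin{proof}
  Let $L=10^5$, and let $\Sigma$ be the boundary of the cube $[-L,L]^{k+1}$ in the
  span $\R^{k+1}$ of the first $k+1$ standard basis vectors $e_i$ of $\R^d$.
  Triangulate $\Sigma$ by Euclidean simplices of diameter at most $1$, with vertex
  set $T$. Lower the vertices and pull the two halves apart:
  \[
    g(x)\coloneqq
    \begin{cases}
      x-1000e_1+10e_2 & \text{if }x_2\geq0,\\
      x-1000e_1-10e_2 & \text{if }x_2<0.
    \end{cases}
  \]
  The pattern is $S=T\cup g(T)$, with a single cut just above $L-1000$. Thus $S_0$
  consists of the points of $S$ of height at most $L-1000$, and it contains
  $g(T)$. Put $p=(50,1)$ and
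  \[
    U=\im M_{(1,1)\to p},\qquad
    V=\im M_{(50,0)\to p},\qquad
    W=\ker M_{p\to(2000,1)}.
  \]

  \emph{A class in $U\cap(V+W)$.}
  Let $\alpha,\beta\colon\Sigma\to Z$ be affine on each simplex, with
  $\alpha(x)=\bar x$ and $\beta(x)=\overline{g(x)}$ for $x\in T$. If $\sigma$ is
  the vertex set of a simplex, then $\sigma$, $g(\sigma)$ and
  $\sigma\cup g(\sigma)$ have diameters at most $1$, $21$ and $1011$. By~(a),
  $\alpha$ maps into $G_{1,1}$, $\beta$ maps into $G_{50,0}$, and the
  straight-line homotopy between them stays in $G_{2000,1}$. Let $a,b\in M_p$ be
  the images of the fundamental class of $\Sigma$ under $\alpha$ and $\beta$. Then
  $a\in U$, $b\in V$ and $a-b\in W$, so $a\in U\cap(V+W)$.

  \emph{The class is not in $(U\cap V)+W$.}
  Let $\pi\colon Z\to\R^{k+1}$ be $\lambda$ followed by orthogonal projection.
  Call $y\in\R^{k+1}$ \emph{free} at $(\rho,j)$ if its distance from $S_j$ is at
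  least $10\rho$. The projection fixes $S$ and does not increase distances, so
  by~(b) a free point $y$ lies outside $\pi(G_{\rho,j})$. The map
  $u\mapsto(\pi(u)-y)/\norm{\pi(u)-y}$ to the unit sphere then induces a
  \emph{winding number}
  \[
    w_y\colon M_{(\rho,j)}\to H_k(\mathbb{S}^k)\cong K.
  \]
  It is also defined at all smaller grades, and it commutes with the structure
  maps. The origin and the point $q=(L-500)e_1$ are both free at $p$. We observe:
  \begin{itemize}
    \item $w_0=w_q$ on $U$. The segment from $0$ to $q$ has distance at least
      $500$ from $T$, and at least $10$ from $g(T)$ because of the slit. So it is
      free at $(1,1)$, and moving $y$ along it gives a homotopy.
    \item $w_q=0$ on $V$. By~(b), all of $\pi(G_{50,0})$ is strictly lower than
      $q$. So the map to $\mathbb{S}^k$ misses $e_1$ and is null-homotopic.
    \item $w_0=0$ on $W$. The origin has distance at least $L-1010$ from $S$, so
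      it is still free at $(2000,1)$.
  \end{itemize}
  Hence $w_0$ vanishes on $(U\cap V)+W$. But $\pi\circ\alpha$ moves each point of
  $\Sigma$ by at most $\eps$, so it is homotopic in $\R^{k+1}\setminus\{0\}$ to
  the inclusion of $\Sigma$. Therefore $w_0(a)\neq0$.
\end{proof}

\subsection{Zero-dimensional homology and slabs}

\begin{lemma}\label{lem:chain}
  For $d\geq2$, there is a pattern such that $M=H_0(G)$ has an obstruction for
  every $G$ as in Lemma~\ref{lem:sandwich}.
\end{lemma}

\begin{proof}
  In the plane of the first two coordinates, let $S$ consist of
  \[
    A=(0,0),\qquad B=(0,1020),\qquad C=(\tfrac12,1000),
  \]
  and the chain $(1,0),(1,1),\dots,(1,1000)$. The cuts $\frac14$ and $\frac34$
  give $S_0=\{A,B\}$ and $S_1=\{A,B,C\}$. Put $p=(1,1)$ and
  \[
    U=\ker M_{p\to(1,2)},\qquad
    V=\im M_{(1,0)\to p},\qquad
    W=\ker M_{p\to(50,1)}.
  \]
  Consider $a=[\bar A]-[\bar C]$ and $b=[\bar A]-[\bar B]$ in $M_p$. The chain
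  joins $A$ to $C$ by steps of length at most $1$, and $\norm{B-C}\leq50$. So~(a)
  gives $a\in U$, $b\in V$ and $a-b\in W$, whence $a\in U\cap(V+W)$.

  By~(b), $\lambda(G_p)$ misses the hyperplanes $\Pi=\{x_2=500\}$ and
  $\Pi'=\{x_2=1010\}$. They divide $\R^d$ into three regions, which contain $A$,
  $C$ and $B$, in this order. Let $w_A,w_C\colon M_p\to K$ add up the coefficients
  of the components that $\lambda$ maps into the region of $A$ and of $C$,
  respectively. Again by~(b):
  \begin{itemize}
    \item $w_A+w_C=0$ on $U$, because $\lambda(G_{1,2})$ still misses $\Pi'$;
    \item $w_C=0$ on $V$, because $\lambda(G_{1,0})$ misses the region of $C$;
    \item $w_A=0$ on $W$, because $\lambda(G_{50,1})$ still misses $\Pi$.
  \end{itemize}
  Hence $w_A$ vanishes on $(U\cap V)+W$, whereas $w_A(a)=1$.
\end{proof}

\subsection{Random samples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
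  Let $S$ be the pattern of Lemma~\ref{lem:sphere} or~\ref{lem:chain}, according
  to $k$. Choose $R$ so that $B_R(0)$ contains all points within distance $10^4$
  of $S$. Applying a similarity to the sample, with function values carried along,
  only rescales the first parameter. So we may replace $\process_n$ by any
  translate $\scaled_n-z$.

  Suppose that some translate meets $B_R(0)$ in a copy $X$ of $S$, and that the
  function, if there is one, is layered on $X$. All other sample points are more
  than $8000$ away from $X$. At scales $r\leq4000$, their balls miss those of $X$,
  and they do not affect the degrees in $X$. So, at the grades $(2\rho,s_j)$ with
  $1\leq\rho\leq2000$, the bifiltration of the sample is the disjoint union of $G$
  and the bifiltration of the other points. Thus $H_k(G)$ is a direct summand of a
  restriction of $H_k(F)$, and by Lemma~\ref{lem:criterion} the module $H_k(F)$ is
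  not interval decomposable. It remains to find such a translate.

  \emph{Cases (i) and (ii).}
  Apply Lemma~\ref{lem:poisson} with $Q_n=B_R(0)$ and $D_n=R$, asking for
  $m^{J-\ell(x)}$ points in $B_\eps(x)$ for each $x\in S$. List these balls by
  increasing layer, so that in case~(ii) the labels are layered. The probability
  of failure is at most $e^{-cn}$ for some $c>0$.

  \emph{Case (iii).}
  The gradient of $\varphi$ is non-zero somewhere in $\Omega$. After rotating the
  coordinates and shrinking $\Omega$, we may assume that
  $\norm{\nabla\varphi-\kappa e_1}\leq\kappa\eps/R$ on $\Omega$, for some
  $\kappa>0$. Find a copy $X$ as in case~(i). If $u\in X$ has a lower layer than
  $v\in X$, then $v_1-u_1\geq4\eps$ and $\norm{v-u}\leq2R$. Hence
  \[
    \langle\nabla\varphi,v-u\rangle\geq4\kappa\eps-2\kappa\eps>0
  \]
  throughout $\Omega$. The segment between the corresponding points of
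  $\process_n$ lies in $\Omega$, so $\varphi$ increases along it. Thus the
  function is layered on $X$.

  \emph{Case (iv).}
  After rescaling, the bandwidth is $h=(\log n)^{1/d}$. Apply
  Lemma~\ref{lem:poisson} with
  \[
    Q_n=B_R(0)\cup\{y: h-R\leq\norm{y}\leq h+R\},\qquad D_n=h+R.
  \]
  Besides the clusters of $X$, ask for one point $y_i$ in $B_\eps((h+t_i)e_1)$ for
  each cut $t_i$. For large $n$, these balls are disjoint and lie in the shell,
  which misses $B_R(0)$. Since $\Vol(Q_n)=O(h^{d-1})=o(\log n)$ and
  $D_n^d=O(\log n)$, the probability of failure is at most $\exp(-n^{1-o(1)})$.

  A sample point of norm less than $h-R$ is counted by the estimator at every
  point of $X$, and one of norm greater than $h+R$ at none. Only the $y_i$ remain.
  Let $u$ be in the cluster of $x$. Since $h\to\infty$,
  \[
    \norm{(h+t_i)e_1-x}=h+t_i-x_1+o(1),
  \]
  and $\norm{y_i-u}$ differs from this by at most $2\eps$. As
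  $\abs{t_i-x_1}\geq3\eps$, for large $n$ we have $y_i\in B_h(u)$ exactly when
  $t_i<x_1$. So the number of sample points in $B_h(u)$ is $\ell(x)$ plus a term
  independent of $u$, and $\hat\gamma$ is layered on $X$.

  For $-\hat\gamma$, use the centers $(-h+t_i)e_1$ instead. Then $y_i\in B_h(u)$
  exactly when $t_i>x_1$, and $\ell(x)$ is replaced by $J-\ell(x)$ in the count.
\end{proof}

\begin{remark}
  The configurations of~\cite{aks} are also stated in dimension at least two. For
  $d=1$ and $k=0$, case~(iii) is false: if $\varphi(x)=x$ and the sample is
  $u_1<u_2<\cdots$, then $[u_1]$ and the differences $[u_{i+1}]-[u_i]$ generate a
  decomposition into thin modules.

  The other cases remain true, because Lemma~\ref{lem:sandwich} does not use that
  layers come from heights. In Lemma~\ref{lem:chain} take $A=0$, the chain
  $1,\dots,999$, $C=1000$ and $B=1020$, with the same layers as before and
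  $\eps=\frac1{10}$. In case~(iv), ask for two points within $\eps$ of
  $h+\frac12$, and one within $\eps$ of each of $-h+999.5$ and $-h+1010$. They
  contribute $2$, $4$, $3$ and $2$ to the counts at $A$, the chain, $C$ and $B$,
  so $\hat\gamma$ is layered. For $-\hat\gamma$, change the sign of $h$ in these
  centers.
\end{remark}

\section{Conclusion}

The non-interval summands above do not depend on the exact rule by which a
bifiltration admits points and simplices. To treat a further construction, it is
enough to check that isolated copies split off and satisfy properties~(a) and~(b).

Two limitations remain. The constants in Theorem~\ref{thm:main} are extremely
small, so the proof does not explain why non-intervals are seen in samples of
moderate size. Also, the obstructions live at scales of order $n^{-1/d}$ and are
thus a feature of noise. The questions raised in~\cite{aks} about the distribution
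of non-interval summands, and about the most persistent among them, are not
addressed here.

\begin{thebibliography}{9}

\bibitem{ak}
\'A.~J. Alonso and M.~Kerber.
\newblock Decomposition of zero-dimensional persistence modules via rooted
  subsets.
\newblock In {\em 39th International Symposium on Computational Geometry (SoCG
  2023)}, 2023. arXiv:2303.06118.

\bibitem{aks}
\'A.~J. Alonso, M.~Kerber, and P.~Skraba.
\newblock Probabilistic analysis of multiparameter persistence decompositions
  into intervals.
\newblock In {\em 40th International Symposium on Computational Geometry (SoCG
  2024)}, LIPIcs 293, pages 6:1--6:19, 2024.
\newblock Numbering refers to arXiv:2403.11939.

\bibitem{core}
N.~Blaser, M.~Brun, O.~H. Gardaa, and L.~M. Salbu.
\newblock Core bifiltration, 2024. arXiv:2405.01214.

\bibitem{bl}
A.~J. Blumberg and M.~Lesnick.
\newblock Stability of 2-parameter persistent homology.
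\newblock {\em Foundations of Computational Mathematics}.
  doi:10.1007/s10208-022-09576-6. arXiv:2010.09628.

\bibitem{be}
M.~Buchet and E.~G. Escolar.
\newblock Realizations of indecomposable persistence modules of arbitrarily large
  dimensions.
\newblock {\em Journal of Computational Geometry}, 13(1), 2022.

\bibitem{shadow}
E.~W. Chambers, V.~de~Silva, J.~Erickson, and R.~Ghrist.
\newblock Vietoris--Rips complexes of planar point sets.
\newblock {\em Discrete \& Computational Geometry}, 44(1):75--90, 2010.

\bibitem{kahle}
M.~Kahle.
\newblock Random geometric complexes.
\newblock {\em Discrete \& Computational Geometry}, 45(3):553--573, 2011.

\bibitem{lp}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\end{thebibliography}

\end{document}
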